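# Reconstructing J-functions of GKM Fano manifolds via topological recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuji, Iwaki, Manabe and Satake recovered the equivariant $J$-function of projective space by applying the topological recursion to the rational curve defined by its quantum cohomology. We prove a reconstruction theorem for every GKM Fano manifold, and in particular for every flag variety $G/P$. The spectral curve is the spectrum of the equivariant quantum cohomology ring over a line of parameters. For a general line it is smooth, of genus $1+N(d-2)/2$, where $d$ is the dimension and $N$ the number of fixed points. The WKB expansion of the $J$-function is then a ratio of theta-corrected wave functions on this curve, to all orders. No hypergeometric formula or Landau–Ginzburg mirror is used.

## 1. Introduction

### 1.1. Background

Givental's $J$-function is a generating series of genus zero Gromov–Witten invariants with descendants [Gi1]. It solves a system of differential equations with a parameter $\hbar$, whose limit $\hbar\to0$ is the quantum cohomology ring. Going back from the ring to the equations is a quantization problem [Gu].

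The topological recursion [EO] is a candidate for such a quantization. Fuji, Iwaki, Manabe and Satake [FIMS] showed that it gives the right answer for projective spaces and for complete intersections of hyperplanes in them. Their proof relies on two special features. The differential equation is an explicit GKZ equation, and its classical limit is a rational curve to which the theorem of Bouchard and Eynard [BE2] applies.

For a general flag variety both features are lost. The aim of this paper is to show that the reconstruction still holds.

### 1.2. Main result: J-functions as wave functions

Let $X$ be a Fano manifold of dimension $d\ge1$, on which a torus $T$ acts with $N<\infty$ fixed points. It is called *GKM* if the tangent weights at each fixed point are pairwise linearly independent. Flag varieties and toric Fano manifolds are examples.

Fix $q\in\mathrm{Hom}(H_2(X,\mathbb Z),\mathbb C^*)$ and write the Novikov variables as $Q^\beta=q^\beta x^{c_1\cdot\beta}$. The small equivariant quantum cohomology defines a covering of degree $N$,
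$$\pi:Y=\operatorname{Spec}QH_T^*(X)\longrightarrow V=\operatorname{Lie}T\times\mathbb C_x .$$
Near $x=0$ its sheets correspond to the fixed points $p$. After multiplication by Gamma factors, the component $J_p$ of the $J$-function has a WKB expansion
$$\widehat J_p=e^{u/\hbar}\,\nu^{1/2}\,f,\qquad f=1+\hbar f_1+\hbar^2f_2+\cdots . \tag{1.1}$$
The functions $u$ and $\nu$ come from the ring and its pairing. The series $f$ is the part to be reconstructed. We will see that each $f_n$ is a rational function on $Y$.

For an affine line $\ell\subset V$, let $C$ be the compactification of $\pi^{-1}(\ell)$, and let $g$ be its genus. We run the recursion on $C\to\mathbb P^1$ with $\omega_1^{(0)}=du$. Its correlators $\omega_n^{(h)}$ define, for a divisor $D$ of degree $g-1$, the series
$$W(D)=\frac1{\theta(\int_\gamma\eta)}\sum_{\mathbf n\in\mathbb Z^g}e^{\pi i\,\mathbf n\cdot\tau\mathbf n+2\pi i\,\mathbf n\cdot\int_\gamma\eta}\,\exp\Bigg(\sum_{\substack{n\ge1\\2h-2+n>0}}\frac{\hbar^{2h-2+n}}{n!}\int_{\gamma+\mathbf n\cdot\mathfrak B}\!\!\cdots\int_{\gamma+\mathbf n\cdot\mathfrak B}\omega_n^{(h)}\Bigg). \tag{1.2}$$
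Here $\gamma$ is a chain with boundary $\frac{d-2}2\,\pi^{-1}(\infty)-D$. The notation is explained in Section 3.

**Theorem 1.1.** *Let $X$ be a GKM Fano manifold, and let $q$ be arbitrary.*

1. *The variety $Y$ is normal and irreducible.*
2. *Let $b\in V\setminus\{0\}$ be a point where the quantum product is semisimple, and let $\ell$ be a general line through $b$. Then $C$ is a smooth connected curve of genus $g=1+N(d-2)/2$, simply ramified over $\mathbb P^1$.*
3. *Let $P$ be a general effective divisor of degree $g$ on $C$, and let $z_\infty$ be any point over $\infty$. Then*
$$f(z)=\frac{W(P-z)}{W(P-z_\infty)}\qquad(z\in C). \tag{1.3}$$

The right-hand side of (1.3) uses only data at $\hbar=0$. No period or theta characteristic has to be corrected in $\hbar$. Since the coefficients of $J_p$ in $x$ are rational in $\hbar$, the formula determines $J_p$ itself.

Formula (1.3) also holds without the GKM condition, provided that $C$ is smooth (Theorem 4.4). For projective space we recover the theorem of [FIMS] (Section 5.2). All our statements concern formal series in $\hbar$, and we do not discuss Stokes phenomena.

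### 1.3. Relation to earlier work

Theta-corrected series like (1.2) were introduced by Eynard and Mariño [EM] and by Borot and Eynard [BoE1]. Their KP integrability was proved in [ABDKS], and they were shown in [EGMO] to satisfy differential equations, in general with apparent singularities. Borot and Eynard [BoE2] proposed that, when the periods of the curve are trivial in a suitable sense, they compute prescribed asymptotic expansions. Recent results of this kind for curves of genus one are in [GZ, HS].

In the opposite direction, Bergère and Eynard [BeE] attached determinantal solutions of the loop equations to a differential system. Comparing these with the recursion is the "topological type" problem of [BBE, BEM, Ma]. We use their determinants, together with local lattices in the style of Kac and Schwarz [KS]. We replace the topological type property by a uniqueness argument on the Jacobian.

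On the Gromov–Witten side, the expansion (1.1) and its Bernoulli normalization are due to Givental [Gi2, Gi3]. Milanov [Mi] studies convergence and asymptotics for GKM manifolds. Our main tool is Iritani's form of the shift operators [Ir]. The Lagrangian description of $Y$ by Seidel elements goes back to Teleman [Te]; see also [GMP]. As in [FIMS], the recursion here computes a genus zero object, so its role differs from that in [DOSS].

The new points on this side are the normality of $Y$, and the fact that the local structure of the quantum $D$-module at turning points fixes $f$ without further data.

### 1.4. Plan of the paper

In Section 2 we construct the spectral curve and prove parts (1) and (2) of Theorem 1.1. In Section 3 we define the wave function and characterize it by loop equations. In Section 4 we prove (1.3). Section 5 contains examples. Two lemmas on formal connections are proved in the Appendix.

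## 2. Spectral curves from equivariant quantum cohomology

### 2.1. J-function and shift operators

Until Section 2.4 we assume only that $X$ is Fano and that $X^T$ is finite. Degrees are complex degrees, and $\deg x=\deg\hbar=1$.

Let $k_1,\dots,k_m$ be a basis of cocharacters, let $\lambda_j$ be the dual coordinates on $\mathfrak t=\operatorname{Lie}T$, and put $\partial_j=\partial/\partial\lambda_j$. Let $\mathcal W_p$ be the multiset of tangent weights at $p$. A *wall* is the kernel of a tangent weight, and $\mathfrak t^{\rm reg}$ is the complement of the walls. Put $\rho=c_1^T(X)$.

The ring $A=(H_T^*(X)[x],\star)$ is graded and free over $\mathbb C[V]$. Choose a homogeneous basis $\phi_1,\dots,\phi_N$ of $H^*_T(X)$. Let $Y^{\rm et}\subset Y=\operatorname{Spec}A$ be the locus where $\pi$ is étale.

Near $\mathfrak t^{\rm reg}\times\{0\}$ the covering splits into *sheets* indexed by $X^T$. Since $\pi$ is finite and flat, $Y$ is reduced and each irreducible component contains a sheet. On $Y^{\rm et}$ put $\nu=(e,e)$, where $e$ is the idempotent of the point and $(\,,)$ is the Poincaré pairing. The function $\nu$ has degree $-d$, and it equals $\prod_{\mu\in\mathcal W_p}\mu^{-1}$ on the sheet $p$ at $x=0$.

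We use the big quantum product $\star_t$ at $t=\sum t_i\phi_i$ as an auxiliary formal deformation. The operators
$$\nabla_i=\hbar\partial_{t_i}+\phi_i\star_t,\qquad \nabla_x=\hbar x\partial_x+\rho\star_t$$
commute. Let $\mathsf M$ be the standard fundamental solution [Ir, Proposition 2.2], and put $m_p(\alpha)=(\mathsf M\alpha)|_p$. Then
$$m_p\circ\nabla_i=\hbar\partial_{t_i}\circ m_p,\qquad m_p\circ\nabla_x=(\hbar x\partial_x+\rho(p))\circ m_p . \tag{2.1}$$
The $J$-function is $J_p=m_p(1)|_{t=0}\in1+x\,\mathbb C(\lambda,\hbar)[[x]]$. It is homogeneous of degree $0$.

Define $G$ by Stirling's series
$$\log G(\mu)=\frac{\mu-\mu\log\mu}{\hbar}-\frac12\log\mu-\sum_{n\ge1}\frac{B_{2n}}{2n(2n-1)}\Big(\frac\hbar\mu\Big)^{2n-1},$$
so that $G(\mu-\hbar)=\mu\,G(\mu)$.

**Theorem 2.1** ([Ir, Theorem 3.14, Corollaries 3.15 and 3.16]). *There are invertible operators $\mathbb S_1,\dots,\mathbb S_m$ on $A[x^{-1},\hbar][[t]]$ and constants $c_{p,j}\ne0$ with the following properties. The operator $\mathbb S_j$ commutes with every $\nabla_i$, it satisfies $\mathbb S_j\circ F(\lambda)=F(\lambda-\hbar k_j)\circ\mathbb S_j$, and*
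$$m_p\circ\mathbb S_j=c_{p,j}\,x^{-\rho(p)(k_j)}\prod_{\mu\in\mathcal W_p}\frac{G(\mu-\mu(k_j)\hbar)}{G(\mu)}\;e^{-\hbar\partial_j}\circ m_p . \tag{2.2}$$

We have divided Iritani's operator by a power of $x$, to make it homogeneous of degree $0$. His operators are power series in $Q$. Their coefficients are polynomial in $x$ here because they are homogeneous and $X$ is Fano.

Modulo $\hbar$, the operator $\mathbb S_j$ commutes with quantum multiplication. It is therefore multiplication by an invertible element $S_j\in A[x^{-1}][[t]]$, the *Seidel element*. Unless stated otherwise we now set $t=0$.

**Definition 2.2.** We put
$$\widehat J_p=x^{\rho(p)/\hbar}\prod_jc_{p,j}^{-\lambda_j/\hbar}\prod_{\mu\in\mathcal W_p}G(\mu)\cdot J_p,\qquad \varpi=\rho\,\frac{dx}x-\sum_j\log S_j\,d\lambda_j .$$
The coefficients of $J_p$ are expanded as Laurent series at $\hbar=0$. The one-form $\varpi$ lives on $Y\cap\{x\neq0\}$, and its branches differ by constant one-forms on $V$.

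### 2.2. WKB expansion of the J-function

**Proposition 2.3.** *There are regular functions $f_n$ on $Y^{\rm et}$, homogeneous of degree $-n$, such that (1.1) holds on every sheet with $du=\varpi$. On the sheet $p$,*
$$S_j=c_{p,j}\,x^{-\rho(p)(k_j)}\Big(\prod_{\mu\in\mathcal W_p}\mu^{\mu(k_j)}+O(x)\Big). \tag{2.3}$$

*Proof.* Apply Lemma A.1 to the tautological idempotent $e$ over $Y^{\rm et}$. It gives a projector $\Pi_e$ of rank one which commutes with $\nabla_i$, $\nabla_x$ and $\mathbb S_j$. Define a functional $\varepsilon$ by $\Pi_e\alpha=\varepsilon(\alpha)\Pi_e1$. Its coefficients are regular on $Y^{\rm et}$, and $\varepsilon(\alpha)=\alpha+O(\hbar)$ as functions on $Y$. Moreover
$$\varepsilon\circ\nabla_x=(\hbar x\partial_x+\tilde\rho)\circ\varepsilon,\qquad \varepsilon\circ\mathbb S_j=\tilde S_j\,e^{-\hbar\partial_j}\circ\varepsilon , \tag{2.4}$$
where $\tilde\rho=\varepsilon(\rho)=\rho+O(\hbar)$ and $\tilde S_j=\varepsilon(\mathbb S_j1)=S_j+O(\hbar)$.

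Let $\varepsilon_p$ and $\tilde\rho_p$ be the expansions in $x$ on the sheet $p$. We claim that $m_p=J_p\,\varepsilon_p$. Write $m_p=\sum_{p'}c_{p'}\varepsilon_{p'}$ with $c_{p'}\in\mathbb C(\lambda)((\hbar))[[x]]$. By (2.1) and (2.4),
$$\hbar x\partial_xc_{p'}=(\tilde\rho_{p'}-\rho(p))\,c_{p'} .$$
At $x=0$ the product is classical, so both $m_p$ and $\varepsilon_p$ reduce to restriction to $p$. Hence $c_{p'}$ vanishes at $x=0$ for $p'\ne p$. If its lowest term were of order $x^n$, we would get $n\hbar=\rho(p')-\rho(p)$, which is impossible. Thus $c_{p'}=0$, and $\varepsilon_p(1)=1$ gives the claim.

Together with (2.1) and (2.2), the claim yields
$$\hbar x\partial_x\log\widehat J_p=\tilde\rho,\qquad (e^{-\hbar\partial_j}-1)\log\widehat J_p=\log\tilde S_j . \tag{2.5}$$
The second equation gives (2.3). The first shows that $\log\widehat J_p=\sum_{n\ge0}\hbar^{n-1}F_n$.

Apply the power series $\hbar\partial_j/(e^{-\hbar\partial_j}-1)$ to the second equation. We find that $dF_0=\varpi$. We also find that, for $n\ge1$, the form $dF_n$ is the expansion of a regular one-form on $Y^{\rm et}\cap\{x\ne0\}$ which does not depend on $p$.

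For $n\ge2$ the series $F_n$ is homogeneous of degree $1-n\neq0$. Euler's identity
$$(1-n)F_n=x\partial_xF_n+\sum_j\lambda_j\partial_jF_n$$
shows that it is the expansion of a regular function on $Y^{\rm et}\cap\{x\ne0\}$. This expansion has no negative powers of $x$ on any sheet, so the function is regular on $Y^{\rm et}$. Put $f=\exp\sum_{n\ge2}\hbar^{n-1}F_n$.

It remains to compute $F_1$. The leading term of $\varepsilon$ is $\varepsilon^{(0)}=(e,\cdot)/\nu$. Take the coefficient of $\hbar$ in the first equation of (2.4), and evaluate it on $e$. This gives
$$x\partial_xF_1=-(x\partial_x\varepsilon^{(0)})(e)=\tfrac12x\partial_x\log\nu .$$
Since $F_1=\frac12\log\nu$ at $x=0$, the equality holds identically. ∎

Every component of $Y$ contains a sheet. Therefore $\varpi$ is closed on $Y^{\rm et}\cap\{x\ne0\}$, and (2.5) holds there for $\widehat J=e^{u/\hbar}\nu^{1/2}f$, with any local primitive $u$ of any branch of $\varpi$. Combining this with (2.4), we obtain
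$$(\widehat J\varepsilon)\circ\nabla_x=\hbar x\partial_x\circ(\widehat J\varepsilon),\qquad (\widehat J\varepsilon)\circ\mathbb S_j=e^{-\hbar\partial_j}\circ(\widehat J\varepsilon). \tag{2.6}$$

### 2.3. Spectral curves

**Definition 2.4.** Let $b_0,b_1\in V$ be linearly independent, and let $\mathbb L$ be their span. The line $\ell=\{b_0+sb_1\}$ is *admissible* if:

- $\mathbb L\cap\{x=0\}$ is spanned by a point of $\mathfrak t^{\rm reg}\times\{0\}$;
- $\pi$ is étale over $b_1$;
- $\pi^{-1}(\ell)$ is smooth.

For such a line we put $C=\operatorname{Proj}(A\otimes_{\mathbb C[V]}\mathbb C[\mathbb L])$, $\Omega=\nu\,ds$ and $y\,ds=\varpi|_C$.

The map $s:C\to\mathbb P^1$ is unramified over $\infty$, so $C$ is smooth. Its set $\mathsf R$ of ramification points lies in $\{x\neq0\}$. Thus $y$ is holomorphic near $\mathsf R$, and is defined there up to constants.

**Proposition 2.5.** *Let $\ell$ be admissible.*

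1. *The curve $C$ is connected, of genus $1+N(d-2)/2$, and $\operatorname{div}\Omega=(d-2)\,s^{-1}(\infty)$.*
2. *For $n\geq1$, the function $f_n$ is holomorphic on $C\setminus\mathsf R$ and vanishes over $\infty$.*
3. *The differential $dy$ has no zero on $\mathsf R$.*

*Proof.* We have $s_*\mathcal O_C=\bigoplus_i\mathcal O(-\deg\phi_i)$, so $h^0(\mathcal O_C)=1$. The perfect pairing $(\alpha,\alpha')$ equals $\operatorname{Tr}(\nu\alpha\alpha')$. Hence $\nu$ generates the inverse different, and $\Omega$ has no zeros or poles over $\ell$.

Near a point over $\infty$, a function of degree $-n$ is $s^{-n}$ times a holomorphic function. Applying this to $\nu$ and to $f_n$ gives the divisor of $\Omega$, hence the genus, and also (2).

For (3), let $a\in\mathsf R$. The functions on $\pi^{-1}(\ell)$ are generated by $s$ and the $\phi_i$, and $ds(a)=0$. So some $\phi=\phi_i$ is a local coordinate at $a$. Turn on the single parameter $t=t_i$, to first order.

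The projector $\Pi_e$ turns $\nabla_i$ into a scalar operator $\hbar\partial_t+\phi+O(\hbar)$. This commutes with the scalar operators in (2.4), which are also defined for $t\neq 0$. At leading order we get
$$x\partial_x\phi=\partial_t\rho,\qquad \partial_j\phi=-\partial_t\log S_j .$$
Hence $\partial_s\phi=\partial_ty$, that is, $dy\wedge ds+d\phi\wedge dt=0$.

The deformed curve is a flat deformation of a smooth one. So $s$ and $y$ are holomorphic functions of $(\phi,t)$ near $a$, and the last identity reads
$$y_\phi s_t-y_ts_\phi=-1 .$$
Since $s_\phi(a)=0$, we conclude that $y_\phi(a)\neq0$. ∎

### 2.4. The GKM case

**Proposition 2.6.** *Let $X$ be GKM. Let $\Sigma\subset Y$ be the set of points which are singular, or which have multiplicity at least $3$ in their fibre. Then $\Sigma$ has codimension at least $2$. In particular, $Y$ is normal and irreducible.*

*Proof.* The idea is that homogeneity forces a bad divisor to reach $x=0$, where it can be examined directly.

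The set $\Sigma$ is closed and invariant under scaling. Suppose that it has a component $\Sigma_0$ of codimension one. Then $\pi(\Sigma_0)$ is a homogeneous hypersurface. Its intersection with $\{x=0\}$ avoids $\mathfrak t^{\rm reg}$ and has codimension one in $\mathfrak t$, so it contains a wall.

Choose $\lambda^\circ$ on this wall and on no other. By the GKM condition, the zero set of the vector field $\lambda^\circ$ is a disjoint union of points and projective lines. By the localization theorem, the fibre of $\pi$ over $(\lambda^\circ,0)$ is the spectrum of the cohomology of this zero set.

So $\Sigma_0$ passes through a point of multiplicity two, which corresponds to an invariant line. Let $p$ be a fixed point on that line, and let $\mu_0\in\mathcal W_p$ be its tangent weight. Near this point $Y$ has an equation
$$v^2=\delta(\lambda,x),\qquad \delta(\lambda,0)=\mu_0^2\cdot(\text{unit}).$$
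No nearby point has multiplicity $3$, so $Y$ must be singular along $\Sigma_0$. Hence $\delta=\delta_1^2\delta_2$ with $\delta_1(\lambda^\circ,0)=0$. Setting $x=0$ shows that $\delta_2$ is a unit.

Thus $Y$ is locally the union of two graphs $v=\pm\delta_1\sqrt{\delta_2}$, and one of them extends the sheet $p$. On this graph $S_j$ is meromorphic, and it is invertible away from $x=0$. It is therefore a power of $x$ times a unit.

On the other hand, by (2.3) its leading coefficient in $x$ is $\mu_0^{\mu_0(k_j)}$ times a unit. Since $\mu_0(k_j)\ne0$ for some $j$, this is a contradiction.

Finally, $Y$ is Cohen–Macaulay because it is finite and flat over $V$. So it is normal by Serre's criterion. It is connected because $A$ is graded with $A_0=\mathbb C$. ∎

**Corollary 2.7.** *Let $X$ be GKM, let $\pi$ be étale over $b\neq0$, and let $\mathbb L$ be a general plane through $b$. Then every line $b_0+\mathbb Cb_1$ spanning $\mathbb L$, with $\pi$ étale over $b_1$, is admissible. Its curve is simply ramified.*

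*Proof.* In $\mathbb P(V)$, the image of $\Sigma$ and the walls in $\{x=0\}$ have codimension at least two and do not contain $[b]$. A general line through $[b]$ avoids them.

The preimage of this line in $\operatorname{Proj}A$ is smooth away from $[b]$, by generic smoothness of the projection from $[b]$. It is smooth over $[b]$ because $\pi$ is étale there. The ramification is simple because the line avoids the image of $\Sigma$. ∎

Together with Proposition 2.5, this proves parts (1) and (2) of Theorem 1.1.

## 3. Wave functions and topological recursion

### 3.1. Topological recursion

This section and Section 4.1 do not involve $X$.

**Definition 3.1.** A *spectral curve* consists of:

- a compact Riemann surface $C$ of genus $g$, with symplectic cycles $\mathfrak A_i,\mathfrak B_i$ and a nonconstant map $s:C\to\mathbb P^1$;
- a set $\mathsf R$ of ramification points of $s$, none of them over $\infty$;
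- a holomorphic function $y$ near $\mathsf R$, with $dy\neq0$ on $\mathsf R$;
- a meromorphic differential $\Omega$ with no zeros or poles on $\mathsf R$.

Put $C^\circ=C\setminus\mathsf R$. Let $\eta=(\eta_i)$ be the normalized holomorphic differentials, $\tau$ the period matrix and $\theta$ Riemann's theta function. Let $B$ be the Bergman kernel, so that $\oint_{\mathfrak A_i}B=0$ and $\oint_{\mathfrak B_i}B=2\pi i\,\eta_i$.

Set $\omega_1^{(0)}=y\,ds$ and $\omega_2^{(0)}=B$. The recursion at the points of $\mathsf R$ defines the remaining $\omega_n^{(h)}$. We use the sign convention of [FIMS, §3.2], and we put $\omega_n=\sum_h\hbar^{2h-2+n}\omega_n^{(h)}$.

Let $a\in\mathsf R$ have ramification index $r$, and let $z_1,\dots,z_r$ be the points near $a$ over a given value of $s$. For $I\subset\{1,\dots,r\}$ put
$$\mathcal E_I(w_1,\dots,w_n)=\sum\prod_{\text{blocks }L}\omega_{|L|}(L).$$
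The sum is over the partitions of $\{z_j\}_{j\in I}\cup\{w_1,\dots,w_n\}$ in which every block contains some $z_j$.

**Theorem 3.2** ([EO] for $r=2$; [BE1, BBCCN] in general). *For $2h-2+n>0$, the differentials $\omega_n^{(h)}$ are symmetric and have poles only on $\mathsf R$. Their residues and $\mathfrak A$-periods vanish. For $1\le i\le r$ and $n\geq0$, the expression $\sum_{|I|=i}\mathcal E_I/ds^i$ is holomorphic in $s$ at $s(a)$.*

### 3.2. The wave function

We consider chains in $C^\circ$, modulo cycles which are homologous to zero in $C$. We write $[w,z]$ for a path from $w$ to $z$, and put $\omega_\gamma(z)=\int_\gamma B(z,\cdot)$.

Let $\Delta$ be Riemann's theta characteristic. Choose a meromorphic section $\sigma$ of $\Delta$ with no zeros or poles on $\mathsf R$, and put $\chi=\Omega/\sigma^2$. By Abel's theorem there is an integral chain $\gamma_\chi$ with boundary $\operatorname{div}\chi$ and $\int_{\gamma_\chi}\eta=0$. Then $\omega_{\gamma_\chi}=d\log\chi$, since their difference is holomorphic with purely imaginary periods.

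For a divisor $D$ of degree $g-1$ on $C^\circ$, a *chain of $D$* is
$$\gamma=\tfrac12\gamma_\chi+\gamma',\qquad \gamma'\text{ integral},\quad\partial\gamma'=\operatorname{div}\sigma-D .$$
Thus $\partial\gamma=\frac12\operatorname{div}\Omega-D$. By Riemann's theorem, $\theta(\int_\gamma\eta)\ne0$ exactly when $H^0(\mathcal O(D))=0$. We call such a divisor *acyclic*.

**Definition 3.3.** Let $Z(\gamma)$ be the sum over $\mathbf n$ in (1.2). For acyclic $D$, the *wave function* is $W(D)=Z(\gamma)/\theta(\int_\gamma\eta)$.

Each coefficient of $Z$ in $\hbar$ is a convergent sum, and the leading one is $\theta(\int_\gamma\eta)$. Adding $\mathfrak A_i$ to $\gamma$ changes nothing, and adding $\mathfrak B_i$ shifts the index $\mathbf n$. So $Z$ has the automorphy factors of $\theta$, and $W(D)$ depends only on $D$.

### 3.3. Loop equations

A *functional* is a power series $Z'(\gamma)$ in $\hbar$, defined for the chains of all divisors of degree $g-1$ on $C^\circ$. We require that it be holomorphic in the end points of $\gamma'$ and have the automorphy factors of $\theta(\int_\gamma\eta)$.

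For $w_j$ close to $z_j$, put
$$\mathcal N_I=\exp\Big(\sum_{j\in I}\int_{w_j}^{z_j}\big(\hbar^{-1}y\,ds+\omega_\gamma\big)+\sum_{\substack{j,l\in I\\ j<l}}\int_{w_j}^{z_j}\!\!\int_{w_l}^{z_l}B\Big),$$
$$\mathcal J_IZ'(\gamma)=\Big(\prod_{j\in I}d_{z_j}\Big)\Big[\mathcal N_I\,Z'\Big(\gamma+\sum_{j\in I}[w_j,z_j]\Big)\Big]\Big|_{w_j=z_j}.$$
The points $z_j$ are independent during the differentiation, and are then placed over the same value of $s$. The *loop equations* require that
$$\sum_{|I|=i}\mathcal J_IZ'(\gamma)/ds^i\quad\text{is holomorphic at }s(a) \tag{3.1}$$
for all $a$, $i$ and $\gamma$. By continuity it is enough to check them for general end points.

**Proposition 3.4.** *The functional $Z$ satisfies (3.1). Every functional satisfying (3.1) is a $\mathbb C[[\hbar]]$-multiple of $Z$.*

*Proof.* We have $\omega_{\gamma+\mathbf n\cdot\mathfrak B}=\omega_\gamma+2\pi i\,\mathbf n\cdot\eta$. Hence $\mathcal J_I$ multiplies the $\mathbf n$-th term of $Z$ by
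$$\sum_{n\ge0}\frac1{n!}\int_{\gamma+\mathbf n\cdot\mathfrak B}\cdots\int_{\gamma+\mathbf n\cdot\mathfrak B}\mathcal E_I(w_1,\dots,w_n).$$
The first assertion follows from Theorem 3.2.

For the second, it suffices to show that the lowest coefficient $F$ of any solution is a constant multiple of $\theta(\int_\gamma\eta)$. Put
$$\delta F(z)=d_zF(\gamma+[w,z])|_{w=z}.$$
This is a holomorphic one-form on $C^\circ$. We first show that it extends to $C$.

Let $\xi=(\delta F+F\omega_\gamma)/ds$. The second lowest order in $\hbar$ of the equations (3.1) says that the polynomial
$$\sum_{j=1}^r\xi(z_j)\prod_{l\ne j}\big(\mathsf y-y(z_l)\big)$$
in an indeterminate $\mathsf y$ has coefficients holomorphic at $s(a)$. Put $\mathsf y=y(z_1)$. Since $dy(a)\neq0$, the product $\prod_{l\ne1}(y(z_1)-y(z_l))$ vanishes to order exactly $r-1$, as $ds$ does. Therefore $\xi\,ds$ is holomorphic at $a$, and so is $\delta F$. Thus $\delta F$ is a linear combination of the $\eta_i$.

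Now fix a divisor $D_+$ on $C^\circ$ of degree $g-1+M$, with $M>2g$. Consider the divisors $D=D_+-D_-$ with $D_-\in\operatorname{Sym}^MC^\circ$. The differential of $F$ along this family is the sum of the forms $\delta F$ at the points of $D_-$. It therefore vanishes along the fibres of the Abel map.

The Abel map of $\operatorname{Sym}^MC$ is a projective bundle. The open set $\operatorname{Sym}^MC^\circ$ meets each fibre in a nonempty connected set, because linear systems of degree $M$ have no base points. Hence $F$ is an entire function of $\int_\gamma\eta$ with the automorphy factors of $\theta$. Such a function is a multiple of $\theta$.

Any two divisors belong to a common family of this kind, so the multiple is a single constant. ∎

## 4. J-functions as wave functions

### 4.1. Reconstruction from local lattices

**Definition 4.1.** Let $a\in\mathsf R$ have index $r$. A *lattice* at $a$ is the span $\Lambda_a$, over $\mathcal O_{\mathbb P^1,s(a)}[[\hbar]]$, of power series $\psi_1,\dots,\psi_r$ in $\hbar$ with meromorphic coefficients at $a$. We require that:

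- the leading terms of the $\psi_l$ form a basis of $\mathcal O_{C,a}$ over $\mathcal O_{\mathbb P^1,s(a)}$;
- $\Lambda_a$ is stable under $\mathsf g^{-1}\circ\hbar\partial_s\circ\mathsf g$, where $\mathsf g=(\Omega/ds)^{1/2}e^{\int y\,ds/\hbar}$.

**Theorem 4.2.** *Let $f=1+\hbar f_1+\cdots$ have coefficients which are meromorphic on $C$ and holomorphic on $C^\circ$. Suppose that at each $a\in\mathsf R$ it belongs to some lattice $\Lambda_a$. Let $P$ be an effective divisor of degree $g$ on $C^\circ$ with $h^0(P)=1$. Then, for $z,z'\in C^\circ\setminus P$,*
$$\frac{f(z)}{f(z')}=\frac{W(P-z)}{W(P-z')}.$$

*Proof.* We build a functional from the lattices and check that it satisfies the loop equations. We may work modulo an arbitrary power of $\hbar$.

**Step 1: the Cauchy kernel.** For a divisor $D$ on $C^\circ$, let $\mathcal F(D)$ be the sheaf which equals $\mathcal O(D)[[\hbar]]$ on $C^\circ$ and has stalk $\Lambda_a$ at each $a\in\mathsf R$. Its direct image under $s$ is a locally free deformation of $s_*\mathcal O(D)$.

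Let $D$ be acyclic of degree $g-1$. Then $s_*\mathcal O(D)$ is a sum of copies of $\mathcal O(-1)$, which is rigid. So $s_*\mathcal F(D)$ is a sum of copies of $\mathcal O(-1)[[\hbar]]$. Let $\zeta_i$ be the corresponding frame over $s\neq\infty$, and let $\zeta^i$ be its dual for the trace pairing. Put
$$K_D(z,w)=\sum_i\zeta_i(z)\zeta^i(w)\,\frac{ds(w)}{s(z)-s(w)} .$$

Near a point of $\mathbb P^1$, the bundle $s_*\mathcal F(D)$ is the direct sum of the stalks of $\mathcal F(D)$ at the points of the fibre. Changing to a frame adapted to this sum gives two facts.

First, on $C^\circ\times C^\circ$ the kernel is a section of $\mathcal O(D)\boxtimes K_C(-D)$ whose only singularity is a pole $dw/(z-w)$ on the diagonal. Second, for $z,w$ near $a$,
$$K_D(z,w)=\sum_{l,l'}\psi_l(z)\,\mathsf K_{ll'}(s,s')\,\psi^{l'}(w)\,ds',\qquad \mathsf K=\frac1{s-s'}+\mathsf K^{\rm reg}. \tag{4.1}$$
Here $s=s(z)$ and $s'=s(w)$, the $\psi^l$ are dual to the $\psi_l$, and the matrix $\mathsf K^{\rm reg}$ is holomorphic.

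For $w\notin D$, the kernel $K_D(\cdot,w)$ is the unique section of $\mathcal F(D+w)$ with the stated pole.

Let $K_D^0$ be the leading term of $K_D$. Let $\gamma$ be a chain of $D$, put $v=\int_\gamma\eta$, and let $E$ be the prime form. Then
$$\det K_D^0(z_i,w_j)\prod_i\frac{\sqrt{\Omega(z_i)}}{\sqrt{\Omega(w_i)}}=\frac{\theta(v+\sum_i\int_{w_i}^{z_i}\eta)}{\theta(v)}\cdot\frac{\prod_{i<j}E(z_i,z_j)E(w_j,w_i)}{\prod_{i,j}E(z_i,w_j)}\;e^{\sum_i\int_{w_i}^{z_i}\omega_\gamma}. \tag{4.2}$$
Indeed, for one pair of points the right side is the Szegő kernel of $\Delta$ twisted by $v$, multiplied by $e^{\int\omega_\gamma}$. Write $\sqrt\Omega=\sigma\sqrt\chi$. After division by $\sqrt{\Omega(z)}$, the multipliers cancel, and we get a section of $\mathcal O(D+w)$ with the correct pole. This proves (4.2) for one pair. The general case is Fay's determinant identity [Fa, Corollary 2.19].

**Step 2: a determinantal functional.** Fix an acyclic divisor $D_0$ of degree $g-1$. For $D=D_0-\sum_{i=1}^nz_i+\sum_{i=1}^nw_i$, with chain $\gamma$, put
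$$Z'(\gamma)=\theta\Big(\int_\gamma\eta\Big)\,W'(D),\qquad W'(D)=\frac{\det K_{D_0}(z_i,w_j)}{\det K_{D_0}^0(z_i,w_j)} .$$
By (4.2), the theta factor cancels. The remaining factors of (4.2) account exactly for the poles of the numerator on $z_i=w_j$, its zeros on $z_i=z_j$ and $w_i=w_j$, and its behaviour along $D_0$. Hence $Z'$ is holomorphic in all the points.

Taking residues on $z_n=w_n$ shows that the definitions for $n$ and $n-1$ agree. So $Z'$ is a functional.

For general $z_i,w_i$, uniqueness of the kernel shows that $K_D(z,w)$ is the Schur complement of the matrix $(K_{D_0}(z_i,w_j))$ in the matrix enlarged by the pair $(z,w)$. Consequently, for further points $z_i',w_i'$,
$$W'\Big(D-\sum z_i'+\sum w_i'\Big)=W'(D)\,\frac{\det K_D(z_i',w_j')}{\det K_D^0(z_i',w_j')} . \tag{4.3}$$

**Step 3: the loop equations.** Let $D$ be general, and now let $z_j,w_j$ be the points near $a$ used in Section 3.3. Put
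$$\widehat K(z,w)=\frac{\mathsf g(z)K_D(z,w)}{\mathsf g(w)\,ds(w)} .$$
We have
$$\exp\int_{w_j}^{z_j}\!\!\int_{w_l}^{z_l}B=\frac{E(z_j,z_l)E(w_j,w_l)}{E(z_j,w_l)E(w_j,z_l)} .$$
So (4.2) and (4.3) give
$$\mathcal N_I\,Z'\Big(\gamma+\sum_{j\in I}[w_j,z_j]\Big)=Z'(\gamma)\,\det\big(\widehat K(z_j,w_l)\big)_{j,l\in I}\,\prod_{j\in I}E(z_j,w_j)\sqrt{ds(z_j)\,ds(w_j)} .$$
The $j$-th factor in the last product is $s(z_j)-s(w_j)$, up to terms of third order. It follows that
$$\mathcal J_IZ'(\gamma)=Z'(\gamma)\,\det(\mathsf H_{jl})_{j,l\in I}\;ds^{|I|} .$$
Here $\mathsf H_{jl}=\widehat K(z_j,z_l)$ for $j\ne l$, and $\mathsf H_{jj}$ is the regular part of $\widehat K$ on the diagonal.

Let $\Psi_{jl}=\mathsf g(z_j)\psi_l(z_j)$. Stability of the lattice means that $\hbar\partial_s\Psi=\Psi L$, with $L$ holomorphic at $s(a)$. By (4.1),
$$\mathsf H=(\partial_s\Psi)\Psi^{-1}+\Psi\,\mathsf K^{\rm reg}(s,s)\,\Psi^{-1}=\Psi\big(\hbar^{-1}L+\mathsf K^{\rm reg}(s,s)\big)\Psi^{-1}.$$
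The sums of principal minors of $\mathsf H$ are the coefficients of its characteristic polynomial, up to sign. They are therefore holomorphic at $s(a)$. This is (3.1).

**Step 4: conclusion.** By Proposition 3.4, $Z'$ is a multiple of $Z$. Since $W'(D_0)=1$, we get
$$\frac{K_{D_0}(z,w)}{K^0_{D_0}(z,w)}=\frac{W(D_0-z+w)}{W(D_0)} . \tag{4.4}$$

Choose $w_0\in C^\circ\setminus P$ and take $D_0=P-w_0$, which is acyclic. Evaluate the kernel at $w=w_0$, in a local frame of $K_C(-D_0)$. The result is a section of $\mathcal F(P)$ whose leading term is a nonzero constant.

Since $h^0(P)=1$, induction on the order in $\hbar$ shows that $H^0(\mathcal F(P))=\mathbb C[[\hbar]]\,f$. Thus (4.4) says that $W(P-z)$ is $f(z)$ times a unit of $\mathbb C[[\hbar]]$. ∎

### 4.2. The lattices of the quantum D-module

**Proposition 4.3.** *Let $\ell$ be admissible. At each $a\in\mathsf R$, the series $f$ of Proposition 2.3 belongs to a lattice.*

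*Proof.* Let $U\subset V\cap\{x\ne0\}$ be a small ball around $\pi(a)$. Let $Y_a$ be the component of $\pi^{-1}(U)$ which contains $a$; it has degree $r$ over $U$. Choose branches of $\log S_j$ on $Y_a$.

Lemma A.1 attaches a projector $\Pi_a$ to the idempotent of $Y_a$. Its image is stable under $\nabla_x$ and the $\mathbb S_j$. Choose $\alpha_1,\dots,\alpha_r\in A$ which form a basis of $\mathcal O(Y_a)$ over $\mathcal O(U)$. The elements $\Pi_a\alpha_l$ form a basis of the image of $\Pi_a$.

On $Y_a\cap Y^{\rm et}$ we have $\varepsilon\circ\Pi_a=\varepsilon$, again by Lemma A.1. Put $\psi_l=f\,\varepsilon(\alpha_l)$. Then $f=f\,\varepsilon(\Pi_a1)$ is a combination of the $\psi_l$ with coefficients in $\mathcal O(U)[[\hbar]]$. The leading terms of the $\psi_l$ restrict to a basis of $\mathcal O_{C,a}$.

It remains to prove stability. Over the unramified part of $U$, let $\Psi$ be the matrix of the values of $\widehat J\varepsilon(\alpha_l)$ on the $r$ sheets of $Y_a$. By (2.6),
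$$\hbar x\partial_x\Psi=\Psi L_x,\qquad e^{-\hbar\partial_j}\Psi=\Psi\,\mathsf S_j ,$$
where the coefficients of $L_x$ and $\mathsf S_j$ are holomorphic on $U$.

The matrix $L_j=\hbar\Psi^{-1}\partial_j\Psi$ is a power series in $\hbar$, with single-valued coefficients on the unramified part of $U$. Its leading term is the matrix of multiplication by $-\log S_j$ on $\mathcal O(Y_a)$. This term is holomorphic on $U$ and has only one eigenvalue at $\pi(a)$. By Lemma A.2, all coefficients of $L_j$ are holomorphic near $\pi(a)$.

The vector field $\partial_s$ is a combination of $x\partial_x$ and the $\partial_j$, with holomorphic coefficients. Hence $\hbar\Psi^{-1}\partial_s\Psi$ is holomorphic at $s(a)$. On $C$ we have $\widehat J\varepsilon(\alpha_l)=\mathsf g\,\psi_l$ up to a constant factor, so this is the required stability. ∎

### 4.3. The reconstruction theorem

**Theorem 4.4.** *Let $X$ be a Fano manifold with a torus action having finitely many fixed points, and let $\ell$ be an admissible line. Then (1.3) holds for every effective divisor $P$ of degree $g$ on $C^\circ$ with $h^0(P)=1$, and for every $z_\infty\notin P$ over $\infty$.*

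*Proof.* By Proposition 2.5, the data $(C,s,\mathsf R,y,\Omega)$ form a spectral curve, and $f(z_\infty)=1$. By Proposition 4.3, the series $f$ satisfies the hypothesis of Theorem 4.2. ∎

Theorem 4.4 and Corollary 2.7 give part (3) of Theorem 1.1, which is now proved.

**Remark 4.5.** The Seidel elements are not additional input. Closedness of $\varpi$ gives $x\partial_x\log S_j=-\partial_j\rho$. Together with (2.3), this determines $S_j$ from the ring, the class $\rho$ and the tangent weights, up to constant factors. These factors add constants to $y$, which does not affect the recursion.

## 5. Examples

### 5.1. Flag varieties

Theorem 1.1 applies to every $G/P$ with its maximal torus and to every $q$. The non-equivariant quantum cohomology need not be semisimple. The genus is $4$ for the variety of complete flags in $\mathbb C^3$, it is $7$ for $\mathrm{Gr}(2,4)$, and it is $190$ for the Cayley plane.

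The genus has a simple meaning. Over a general line in $\{x=0\}$, the spectrum of $H_T^*(X)$ is a nodal curve. It has one rational component for each of the $N$ fixed points and one node for each of the $Nd/2$ invariant lines. So $C$ is a smoothing of a curve whose dual graph is the GKM graph, and $g$ is the first Betti number of that graph.

### 5.2. The GKZ curve

Suppose that $X$ is GKM and that its non-equivariant small quantum cohomology is semisimple at $q$. Corollary 2.7, with $b=(0,1)$, shows that the line $\ell=\{(\lambda,x):x\in\mathbb C\}$ is admissible for general $\lambda$. On this line
$$s=x,\qquad\omega_1^{(0)}=\rho\,\frac{dx}x ,$$
which is the setting of [FIMS].

If $c_1(X)$ is divisible by $\kappa$, we can pass to the quotient $C'$ of $C$ by the $\kappa$-th roots of unity, with coordinate $x'=x^\kappa$ on the base. The series $f$ descends to $C'$, since $J_p$ depends only on $x'$. The change of coordinate is invertible at the points of $\mathsf R$, so the lattices descend too. Theorem 4.2 then applies to $C'$, with the image of $\mathsf R$ and with $\Omega=\nu\,dx'$.

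For $X=\mathbb P^{N-1}$, $q=1$ and $\kappa=N$, the curve $C'$ is the GKZ curve $x'=\prod_i(z-w_i)$, where the $w_i$ are the equivariant parameters. The form $\omega_1^{(0)}$ is $z\,dx'/x'$, up to a form pulled back from the base. We have $\Omega=dz$ and $P=0$, and the chain of the divisor $-z$ has boundary $[z]-[\infty]$. Hence
$$f(z)=\exp\sum_{\substack{n\ge1\\2h-2+n>0}}\frac{\hbar^{2h-2+n}}{n!}\int_\infty^z\cdots\int_\infty^z\omega_n^{(h)} .$$
This is the reconstruction theorem of [FIMS] for projective space. Their integration divisor $[z]-[\infty]$ thus appears as $[z]+\frac12\operatorname{div}\Omega$.

## Appendix A. Two lemmas on formal connections

The first lemma is a version of the classical block diagonalization theorem [Wa].

**Lemma A.1.** *Let $R$ be a commutative $\mathbb C[V]$-algebra, and let $e\in A\otimes R$ be an idempotent. There is a unique linear projector $\Pi_e$ of $A\otimes R[[t,\hbar]]$ which commutes with all $\nabla_i$ and reduces to $e\star$ modulo $(t,\hbar)$. We have $\Pi_e\Pi_{e'}=\Pi_{e\star e'}$.*

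*If $R$ is the ring of regular or holomorphic functions on a space étale over $V$, then $\Pi_e$ commutes with $\nabla_x$, and with the $\mathbb S_j$ where $x\ne0$.*

*Proof.* The idempotent $e$ lifts uniquely to an idempotent $e(t)$ for $\star_t$. Write $e=\sum e^i\phi_i$ and put $\nabla_e=\sum e^i\nabla_i$. Its leading term $e\star_t$ is congruent to $1$ and to $0$ modulo $t$ on the two summands defined by $e(t)$. So the commutator with $e\star_t$ is invertible on off-diagonal endomorphisms.

Successive gauge transformations $1+\hbar^nO_n$, with $O_n$ off-diagonal, therefore make $\nabla_e$ block diagonal. This gives a projector $\Pi$ which commutes with $\nabla_e$ and reduces to $e(t)\star_t$ modulo $\hbar$.

The operator $[\nabla_i,\Pi]$ is linear, is off-diagonal with respect to $\Pi$, and commutes with $\nabla_e$. Its leading coefficient is then off-diagonal and commutes with $e\star_t$, so it is zero. This proves existence.

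Next, let $O$ be any linear operator which commutes with all $\nabla_i$. Its leading coefficient in $\hbar$ commutes with quantum multiplication, so it is itself a multiplication operator. A multiplication operator has no off-diagonal part. Applying this to $\Pi O(1-\Pi)$ and $(1-\Pi)O\Pi$, we see that $O$ commutes with $\Pi$.

In particular, all the projectors in question commute with each other. Commuting projectors with the same reduction are equal, which gives uniqueness and multiplicativity.

The operator $[\nabla_x,\Pi]$ is linear, off-diagonal and commutes with the $\nabla_i$, so it vanishes. Finally, $\mathbb S_j\Pi\,\mathbb S_j^{-1}=\Pi$ by uniqueness. ∎

**Lemma A.2.** *Let $U$ be a ball around $b\in V$, and let $U'$ be the complement of a hypersurface in $U$. Let $L=\sum_n\hbar^nL_n$ have holomorphic matrix coefficients on $U'$, and let $\Psi$ be a local invertible WKB solution of $\hbar\partial_j\Psi=\Psi L$. Suppose that $L_0$ and all coefficients of $\mathsf S=\Psi^{-1}e^{-\hbar\partial_j}\Psi$ extend holomorphically to $U$, and that $L_0(b)$ has only one eigenvalue. Then all $L_n$ extend holomorphically to a neighbourhood of $b$.*

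*Proof.* For $0\le c\le1$ put $\Phi(c)=\Psi(\lambda)^{-1}\Psi(\lambda-c\hbar k_j)$. This power series in $\hbar$ satisfies
$$\partial_c\Phi=-\Phi\,L(\lambda-c\hbar k_j),\qquad\Phi(0)=1,\qquad\Phi(1)=\mathsf S .$$
Solving order by order, we find for $n\ge1$ that
$$\mathsf S_n=-\int_0^1e^{-cL_0}\,L_n\,e^{-(1-c)L_0}\,dc+(\cdots).$$
The omitted term is holomorphic wherever $L_0,\dots,L_{n-1}$ are.

The linear map applied to $L_n$ is holomorphic on $U$. It is invertible near $b$, because $L_0(b)$ has only one eigenvalue. The lemma follows by induction on $n$. ∎
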